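# The Remainder in Hoeffding's Decomposition for Strongly Mixing Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic theory of $U$-statistics rests on the smallness of what remains after the linear part is removed. For independent data this remainder has order $n^{-1}$. We determine its order under strong mixing. If $\alpha(k)=O(k^{-a})$ with $a>1$, the data lie in $[0,1]^d$ and the kernel has smoothness $s$, then the remainder is $O(n^{-\gamma+\epsilon})$ with $\gamma=\min\{1,\frac12+(2a+1)s/d\}$, and this exponent is attained. Hoeffding's central limit theorem therefore holds in every dimension under the polynomial mixing rates that the sample mean requires. Degenerate $U$-statistics have a phase transition at $s/d=1/(4a+2)$. Above it they converge to a Gaussian chaos and obey a law of the iterated logarithm. Below it they can fail to be tight under every centering. For discontinuous kernels we obtain a uniform Bahadur representation and limit theorems for generalized linear statistics, again for all $a>1$.

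## 1 Introduction

### $U$-Statistics and the Hoeffding Decomposition

Let $(X_n)_{n\in\mathbb Z}$ be a strictly stationary sequence in $\mathbb R^d$ with marginal distribution $P$, and let $P_n$ be the empirical distribution of $X_1,\dots,X_n$. We write $Pf=\int f\,dP$, and $P^m$ for the product measure.

**Definition 1.1.** A kernel of order $m\ge2$ is a bounded, measurable, symmetric function $h$ of $m$ points. With $h_1(x)=P^{m-1}h(x,\cdot)-P^mh$, its $U$-statistic and remainder are
$$U_n(h)=\binom nm^{-1}\sum_{1\le i_1<\dots<i_m\le n}h(X_{i_1},\dots,X_{i_m}),\qquad R_n(h)=U_n(h)-P^mh-\frac mn\sum_{i=1}^nh_1(X_i).$$
The kernel is degenerate if $h_1=0$.

For $m=2$, put $h_2(x,y)=h(x,y)-h_1(x)-h_1(y)-P^2h$. Then $R_n(h)=\binom n2^{-1}W_n(h)$, where
$$W_n(h)=\sum_{1\le i<j\le n}h_2(X_i,X_j).$$

**Example 1.2.** The kernels $\min\{|x-y|,t\}$ give winsorized versions of Gini's mean difference. The volume of the simplex spanned by $d+1$ points gives a multivariate measure of scatter. On a cube, these kernels are Lipschitz continuous.

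Under independence, $R_n$ has order $n^{-1}$. This gives the central limit theorem (CLT) of Hoeffding [18]. In the degenerate case, $W_n/n$ converges to a weighted sum of centered $\chi^2$ variables, and Dehling [8] proved the law of the iterated logarithm (LIL). For absolutely regular sequences, the coupling argument of Yoshihara [27] keeps the order $n^{-1}$ for all bounded kernels when the coefficients decay fast enough. See Giraudo [17] for recent results.

Two methods have been used for weaker forms of dependence.

- The first expands the kernel in a series or embeds it in a Hilbert space (Carlstein [6], Borisov and Volodko [3], Dehling, Sharipov and Wendler [10]). Smoothness alone provides such an embedding only above the order $d/2$.
- The second combines a coupling with a continuity property of the kernel (Denker and Keller [13], Dehling and Wendler [11, 12], Leucht [19], Wendler [26], Fischer, Fried and Wendler [16]). The resulting dependence conditions are stronger than those for the linear part. For instance, [26] assumes $\alpha(k)=O(k^{-8})$ for real data.

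Giraudo [17] asks whether his CLT for kernels of arbitrary order has a version with strong mixing coefficients only. To our knowledge, the true size of $R_n$ under strong mixing has not been determined. We determine it for bounded smooth kernels, and we answer Giraudo's question for these and for bounded kernels satisfying a variation condition.

### Strongly Mixing Sequences

**Definition 1.3.** Let $\mathcal F_j=\sigma(X_i:i\le j)$. The strong mixing coefficients are
$$\alpha(k)=\sup\{|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|:\ E\in\mathcal F_0,\ E'\in\sigma(X_i:i\ge k)\}.$$

**Assumption 1.** $\alpha(k)=O(k^{-a})$ for some $a>1$.

For $a<1$, the CLT can fail even for the mean of bounded variables [14]. Under Assumption 1, the long-run covariance
$$\Gamma(f,g)=\sum_{k\in\mathbb Z}\operatorname{Cov}(f(X_k),g(X_0))$$
converges absolutely for bounded $f$ and $g$.

Some regularity of the kernel is necessary. Let the coordinates of $X_n\in\mathbb R^{\mathbb N}$ be independent copies of a Gaussian autoregression with coefficient $1/2$. This sequence mixes at a geometric rate [5], and a Borel isomorphism carries it to $[0,1]$. If $h(x,y)$ is the indicator of $\liminf_J J^{-1}\sum_{j\le J}x_jy_j>0$, then $U_n(h)=1$ almost surely, whereas $P^2h=0$.

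For $s>0$, let $C^s$ be the space of functions whose derivatives up to order $\lceil s\rceil-1$ are bounded, the highest ones being Hölder continuous with exponent $s-\lceil s\rceil+1$.

**Assumption 2.** The data lie in $[0,1]^d$. The class $\mathcal H$ of kernels of order $m$ is bounded in $C^s([0,1]^{md})$. Its covering numbers in the supremum norm grow at most polynomially in the inverse radius.

A single $C^s$ kernel is the most important case.

### Empirical $U$-Quantiles and $GL$-Statistics

Quantiles require discontinuous kernels. For these we use the variation condition of Denker and Keller [13].

**Assumption 3.** The kernels $h(\cdot,t)$, $t\in\mathbb R$, take values in $[0,1]$ and are non-decreasing in $t$. The function $U(t)=P^mh(\cdot,t)$ is a continuous distribution function, and $|X_0|$ has a finite moment of some positive order. There are $C,\beta>0$ such that, for $Y$ with law $P^m$ and all $t\in\mathbb R$ and $\epsilon>0$,
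$$\mathbb E\sup_{|y-Y|\le\epsilon}|h(y,t)-h(Y,t)|\le C\epsilon^\beta .$$

**Example 1.4.** The kernel $\mathbb 1_{\{|x-y|\le t\}}$ gives the correlation integral and, for $d=1$, the $Q_n$ estimator of scale. It satisfies the variation condition if $U$ is Lipschitz continuous.

Write $U_n(t)=U_n(h(\cdot,t))$, $U_n^{-1}(p)=\inf\{t:U_n(t)\ge p\}$ and $t_p=U^{-1}(p)$.

**Assumption 4.** On an interval $[C_1,C_2]$, the function $U$ has a positive, Hölder continuous derivative $u$. The set $I$ is a compact subinterval of $(U(C_1),U(C_2))$.

**Definition 1.5** (Serfling [24]). Let $J$ be bounded and measurable, and let $p_1,\dots,p_k\in I$. A generalized linear statistic ($GL$-statistic) is $T_n=T(U_n^{-1})$, where
$$T(q)=\int_IJ(p)q(p)\,dp+\sum_{j=1}^k b_jq(p_j).$$

## 2 Main Results

Throughout, $LLn=\log\log\max\{n,e^e\}$ and
$$\gamma=\min\Big\{1,\ \frac12+\frac{(2a+1)s}{d}\Big\}.$$

### The Order of the Remainder

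**Theorem 1.** *Under Assumptions 1 and 2, for every $\epsilon>0$,*
$$\mathbb E\sup_{h\in\mathcal H}\max_{m\le k\le n}k^2|R_k(h)|=O(n^{2-\gamma+\epsilon}),$$
*and $\sup_{h\in\mathcal H}|R_n(h)|=O(n^{-\gamma+\epsilon})$ almost surely. If $s>d/(4a+2)$, the expectation is $O(n)$.*

Since $\gamma>1/2$ in all cases, the linear part always dominates at the scale $n^{-1/2}$.

**Corollary 1.** *Under Assumptions 1 and 2, let $h\in\mathcal H$ and $\sigma^2=m^2\Gamma(h_1,h_1)$. Then $\sqrt n(U_n(h)-P^mh)$ converges in distribution to $N(0,\sigma^2)$. Almost surely,*
$$\limsup_{n\to\infty}\sqrt{\frac n{2LLn}}\,(U_n(h)-P^mh)=\sigma .$$

### Degenerate $U$-Statistics

For bounded $f$, the set function $\Gamma_f(E)=\Gamma(f,\mathbb 1_E)$ is a finite signed measure. Indeed, its $P$-density $\sum_k\mathbb E(f(X_k)-Pf\mid X_0=\cdot)$ converges in $L^1$. Let $\mathbb H$ be the Hilbert space obtained by completing the bounded functions with respect to $\Gamma$, modulo its null space.

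**Theorem 2.** *Let Assumptions 1 and 2 hold for a kernel $h$ of order two, with $s>d/(4a+2)$. Then $\mu=\lim_n\mathbb EW_n(h)/n$ exists, and*
$$\Gamma(\mathsf Tf,g)=\iint h\,d\Gamma_f\,d\Gamma_g$$
*defines a symmetric Hilbert–Schmidt operator $\mathsf T$ on $\mathbb H$. Let $\lambda_j$ be its eigenvalues and let $B_j$ be independent Brownian motions. Then, weakly in $D[0,1]$,*
$$\Big(\frac1nW_{\lfloor nt\rfloor}(h)\Big)_{t}\ \longrightarrow\ \Big(\mu t+\frac12\sum_j\lambda_j(B_j(t)^2-t)\Big)_t .$$
*Almost surely,*
$$\limsup_{n\to\infty}\frac{W_n(h)}{nLLn}=\max\{0,\sup_j\lambda_j\}.$$

The next theorem shows that both the exponent $\gamma$ and the threshold $d/(4a+2)$ are sharp.

**Theorem 3.** *Let $a>1$ and $0<s<d/(4a+2)$. There exist a stationary sequence in $[0,1]^d$ with a bounded density and $\alpha(k)=O(k^{-a})$, a degenerate kernel $h\in C^s$ of order two, and integers $n_k\to\infty$, such that every $R_n(h)$ has a symmetric distribution and*
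$$\mathbb P\big(|R_{n_k}(h)|\ge n_k^{-\gamma}(\log n_k)^{-2}\big)\to1 .$$
*In particular, there are no constants $c_n$ for which $W_n(h)/n-c_n$ is tight.*

The kernel $\sum_{i<j}h(x_i,x_j)$ gives the same lower bound for every order $m$. For Lipschitz kernels, Theorem 2 holds for all $a>1$ if $d\le6$. In higher dimensions, the critical mixing exponent is $a=(d-2)/4$.

The exponent has a simple explanation. Suppose the observations are resolved into $N$ cells. The past can then bias the next $L$ observations towards a set of its choice, at a cost of only $\sqrt{L/N}$ in the mixing coefficient. This multiplies $W_n$ by $\sqrt L$. The constraint $\sqrt{L/N}\le L^{-a}$ gives the factor $N^{1/(4a+2)}$, and a $C^s$ kernel has amplitude $N^{-s/d}$ at this resolution.

### Empirical $U$-Quantiles and $GL$-Statistics

**Theorem 4.** *Under Assumptions 1 and 3, there is $c>0$ such that almost surely*
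$$\sup_{t\in\mathbb R}|R_n(h(\cdot,t))|=O(n^{-1/2-c}).$$
*If Assumption 4 also holds, there is $c>0$ such that almost surely*
$$\sup_{p\in I}\Big|U_n^{-1}(p)-t_p-\frac{p-U_n(t_p)}{u(t_p)}\Big|=O(n^{-1/2-c}).$$

**Corollary 2.** *Under Assumptions 1, 3 and 4, let $\varphi(x)=-m\,T\big(p\mapsto h_1(x,t_p)/u(t_p)\big)$. Then almost surely*
$$T_n-T(U^{-1})=\frac1n\sum_{i=1}^n\varphi(X_i)+O(n^{-1/2-c}).$$
*Hence $T_n$ satisfies the CLT and the LIL with variance $\Gamma(\varphi,\varphi)$.*

We leave open the boundary case $s=d/(4a+2)$ and the best exponent $c$ in Theorem 4. We do not treat the near epoch dependent sequences considered in [26].

## 3 Preliminary Results

Assumption 1 is in force in this section. Constants $C$ may change from line to line and may depend on the mixing bound and on $\epsilon$. They do not depend on $n$, $N$ or $K$. We write $\|\cdot\|_p$ for the $\ell^p$ norm, and we put
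$$\kappa=\frac{a-1}{4(a+1)}\in\Big(0,\frac14\Big).$$

We use four known results.

**(F1)** (Dehling and Philipp [9]; a form of Grothendieck's inequality.) Let $Y$ and $Z$ be random vectors in a Euclidean space, with norms bounded by $y$ and $z$. If $Y$ is $\mathcal F_0$-measurable and $Z$ is $\sigma(X_i:i\ge k)$-measurable, then
$$|\mathbb E\langle Y,Z\rangle-\langle\mathbb EY,\mathbb EZ\rangle|\le C\alpha(k)yz,$$
with an absolute constant $C$.

**(F2)** (Rio [23, Theorem 3.1].) If $|f|\le1$ and $P|f|\le\delta\le1$, then
$$\mathbb E\max_{k\le n}\Big(\sum_{i=1}^k(f(X_i)-Pf)\Big)^2\le Cn\Big(\delta+\sum_{k\ge1}\min\{\alpha(k),\delta\}\Big)\le Cn\delta^{2\kappa}.$$

**(F3)** (Pisier [22, Chapter 10].) For martingale differences $d_k$ in $\mathbb R^K$ and $2\le p<\infty$,
$$\mathbb E\max_n\Big\|\sum_{k\le n}d_k\Big\|_p\le C_p\,\mathbb E\Big(\sum_k\|d_k\|_p^2\Big)^{1/2}.$$

**(F4)** (Cuny [7, Sections 4 and 5].) Let $S_n$ be the partial sums of bounded centered vectors $f(X_i)\in\mathbb R^N$, and let $2\le p<\infty$. Suppose that
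$$\mathsf M=(\mathbb E\|S_1\|_p^2)^{1/2}+\sum_{\ell=1,2,4,\dots}\ell^{-1/2}\big(\mathbb E\|\mathbb E(S_\ell\mid\mathcal F_0)\|_p^2\big)^{1/2}<\infty.$$
Then $S_n$ satisfies the weak invariance principle and Strassen's almost sure invariance principle. Moreover,
$$\mathbb P\Big(\sup_n\frac{\|S_n\|_p}{\sqrt{nLLn}}>x\mathsf M\Big)\le \frac{C_p}x .$$

The condition in (F4) always holds here, because (F1) gives
$$\big(\mathbb E\|\mathbb E(S_\ell\mid\mathcal F_0)\|_2^2\big)^{1/2}\le C\ell^{1/2-\kappa}\sup_x\|f(x)\|_2. \tag{1}$$

Our first lemma will control the rows of a discretized kernel. Its proof adapts the doubling argument used for $\rho$-mixing sequences (see Shao [25]), with gaps in the style of [20].

**Lemma 3.1.** *Let $|f_k|\le1$ and $P|f_k|\le\delta\le1$ for $k=1,\dots,K$. For an integer interval $I$, let $M_I\in\mathbb R^K$ have coordinates*
$$\max_{I'\subset I}\Big|\sum_{i\in I'}(f_k(X_i)-Pf_k)\Big|,$$
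*the maximum being over subintervals. Then for every $\epsilon>0$ and $|I|=n$,*
$$(\mathbb E\|M_I\|_\infty^2)^{1/2}\le CK^\epsilon\sqrt n\,(\delta^\kappa+n^{-\kappa}).$$

*Proof.* Fix $\rho\in(0,1/8]$ with $(1+2\rho)2^{-\kappa}+(3\rho)^\kappa\le1$. Fix $p\ge\max\{1/\epsilon,1/\rho,1+a\}$ and put $D=2/\rho$. Write
$$|x|_p=K^{-1/p}\|x\|_p,\qquad \psi(Y,t)=\mathbb E\min\{|Y|_p/t,1\}^p.$$

*Step 1: two separated blocks.* Let $Y=M_{I'}$ and $Z=M_{I''}$, where $I'$ and $I''$ have length $\ell'$ and are separated by $g$ points. By (F2), there is $v=C\delta^\kappa\sqrt{\ell'}$ such that each coordinate of $Y$ or $Z$ exceeds $v$ with probability at most $D^{-p}$. For $y,z\ge0$,
$$(y+z)^p\le(1+\rho)^p(y^p+z^p)+(Dv)^p+D^p(yz)^{p/2}\mathbb 1_{\{y>v,\,z>v\}}. \tag{2}$$
To see this, let $z\le y$. Either $z\le\rho y$, or else $y+z\le Dz\le D\sqrt{yz}$.

Put $Y'=Y\mathbb 1_{\{|Y|_p\le t\}}$ and $\bar Y_k=(Y_k')^{p/2}\mathbb 1_{\{Y'_k>v\}}$, and define $Z'$ and $\bar Z$ in the same way. For the inner product $K^{-1}\sum_k x_ky_k$, the vectors $\bar Y$ and $\bar Z$ have norm at most $\min\{t,2\ell'\}^{p/2}$. By the Cauchy–Schwarz inequality, $(\mathbb E\bar Y_k)^2\le D^{-p}\mathbb E(Y'_k)^p$.

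Average (2) over the coordinates and apply (F1) to $\bar Y$ and $\bar Z$. This gives
$$\mathbb E|Y'+Z'|_p^p\le\big((1+\rho)^p+\tfrac12\big)\big(\mathbb E|Y'|_p^p+\mathbb E|Z'|_p^p\big)+Cv^p+C\alpha(g)\min\{t,\ell'\}^p.$$
Since $p\rho\ge1$, the first factor is at most $(1+2\rho)^p$. Also $\psi(Y,t)=\mathbb P(|Y|_p>t)+t^{-p}\mathbb E|Y'|_p^p$. Therefore
$$\psi(Y+Z,(1+2\rho)t)\le\psi(Y,t)+\psi(Z,t)+C(v/t)^p+C\alpha(g)(\ell'/t)^{1+a}. \tag{3}$$

*Step 2: iteration.* Fix $\lambda>0$, and put $t(\ell)=\lambda(\ell/n)^\kappa$ and $\Psi(I)=\psi(M_I,t(|I|))$. Split an interval $I$ of length $\ell\ge1/\rho$ into consecutive intervals $I',G,I''$ with $|I'|=|I''|=\ell'=\lfloor(1-\rho)\ell/2\rfloor$. Then $\ell/4\le\ell'\le\ell/2$ and $\rho\ell\le|G|\le3\rho\ell$. By the choice of $\rho$,
$$(1+2\rho)t(\ell')+t(|G|)\le t(\ell).$$
Coordinatewise $M_I\le M_{I'}+M_{I''}+M_G$, so
$$\frac{|M_I|_p}{t(\ell)}\le\max\Big\{\frac{|M_{I'}+M_{I''}|_p}{(1+2\rho)t(\ell')},\ \frac{|M_G|_p}{t(|G|)}\Big\}.$$
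With (3), we obtain
$$\Psi(I)\le\Psi(I')+\Psi(I'')+\Psi(G)+e(\ell),\qquad e(\ell)=C\Big(\frac{\delta^\kappa\sqrt\ell}{t(\ell)}\Big)^p+\frac{C\ell}{t(\ell)^{1+a}} .$$
For $\ell<1/\rho$, the bound $|M_I|_p\le2\ell$ gives $\Psi(I)\le e(\ell)$ directly.

Each splitting at least halves the length. The intervals of the recursion with length in $(2^{-i-1}n,2^{-i}n]$ are therefore disjoint, and there are at most $2^{i+1}$ of them. We sum over $0\le i\le\log_2n$, using $p(\frac12-\kappa)>1$ and $\frac1{1+a}+\kappa=\frac12-\kappa$. For $|I|=n$, this yields
$$\mathbb P(|M_I|_p>\lambda)\le\Psi(I)\le C\Big(\frac{\delta^\kappa\sqrt n}{\lambda}\Big)^p+C\Big(\frac{n^{1/2-\kappa}}\lambda\Big)^{1+a}.$$
Both exponents exceed two. Integrate over $\lambda$ and use $\|x\|_\infty\le K^{1/p}|x|_p$. ∎

From now on, $\phi$ is a measurable map into $\mathbb R^N$ with $\|\phi\|_1\le1$, and $\xi_i=\phi(X_i)-P\phi$. A dyadic block is an interval $J=((j-1)\ell,j\ell]$ whose length $\ell$ is a power of two. We put
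$$c(J)=\min J-|J|,\qquad V_J=\mathbb E\Big(\sum_{i\in J}\xi_i\ \Big|\ \mathcal F_{c(J)}\Big).$$

The next lemma measures how far the past can bias a whole block. The factor $\sqrt N$ is familiar from Bradley's coupling theorem [4]. The gain comes from treating the block as a whole.

**Lemma 3.2.** *If $|J|=\ell$, then $\mathbb E\|V_J\|_1^2\le C\ell t_\ell^2$, where*
$$t_\ell=\min\{\ell^{1/2},\,N^{1/6}\ell^{(1-a)/3}\}.$$

*Proof.* Let $S=\sum_{i\in J}\xi_i$. Then $\|S\|_1\le2\ell$, and $\mathbb E\|S\|_2^2\le C\ell$ by (F1). Let $g$ be the vector of signs of $V_J$. It is $\mathcal F_{c(J)}$-measurable, and $\|g\|_2\le\sqrt N$. Since $\mathbb ES=0$,
$$\mathbb E\|V_J\|_1=\mathbb E\langle g-\mathbb Eg,S\rangle.$$
Split $S$ according to whether $\|S\|_2\le y$. Apply (F1) to the first part and Chebyshev's inequality to the second. This gives
$$\mathbb E\|V_J\|_1\le C\sqrt N\ell^{-a}y+C\ell^2y^{-2}.$$
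With $y^3=\ell^{2+a}/\sqrt N$, the right side equals $CN^{1/3}\ell^{2(1-a)/3}$. Combine this with $\|V_J\|_1\le2\ell$. ∎

The two expressions in $t_\ell$ agree at $\ell_0=N^{1/(2a+1)}$. Put
$$\Lambda=N^{1/(4a+2)},\qquad w_\ell=\min\{\ell/\ell_0,\ell_0/\ell\}^{\kappa}.$$
Then, with sums running over powers of two,
$$t_\ell\le\Lambda w_\ell,\qquad\sum_\ell w_\ell^{1/2}\le C,\qquad\sum_{\ell\le n}t_\ell\le C\min\{\sqrt n,\Lambda\}. \tag{4}$$

We can now prove the central inequality. We use a bilinear version of the dyadic martingale decomposition for partial sums in [21] and [7].

**Proposition 3.3.** *Let $H_1,\dots,H_K$ be $N\times N$ matrices with entries in $[-1,1]$. Let $W_k\in\mathbb R^K$ have coordinates $\sum_{1\le i<j\le k}\xi_i^\top H_\nu\xi_j$, $\nu=1,\dots,K$. Then for every $\epsilon>0$,*
$$\mathbb E\max_{k\le n}\|W_k\|_\infty\le C(KN)^\epsilon\,n\min\{\sqrt n,\,N^{1/(4a+2)}\}.$$

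*Proof.* Let $G_k$ be the $K\times N$ matrix with rows $\sum_{1\le i\le k}\xi_i^\top H_\nu$, with $G_k=0$ for $k\le0$. Write $|G|$ for the largest modulus of an entry of $G$. Then $\|Gv\|_\infty\le|G|\,\|v\|_1$ and $W_k=\sum_{j\le k}G_{j-1}\xi_j$.

Let $G_n^*=\max_{k\le n}|G_k|$. Let $\Delta_J$ be the largest modulus of an entry of $\sum_{i\in I}\xi_i^\top H_\nu$, over all $\nu$ and all subintervals $I$ of $(c(J)-2|J|,c(J)]$. These entries are centered sums of $KN$ functions bounded by one. With $b=C(KN)^{\epsilon/2}$, Lemma 3.1 gives
$$\mathbb E(G_n^*)^2\le b^2n,\qquad\mathbb E\Delta_J^2\le b^2|J|. \tag{5}$$

For a singleton put $D_{\{j\}}=\xi_j-V_{\{j\}}$. For a block $J$ with halves $J'$ and $J''$ put $D_J=V_{J'}+V_{J''}-V_J$. In both cases $D_J$ is $\mathcal F_{c(J)+|J|}$-measurable and $\mathbb E(D_J\mid\mathcal F_{c(J)})=0$. For each length $\ell$, the vectors $G_{c(J)}D_J$ are thus martingale differences. By Lemma 3.2, $\mathbb E\|D_J\|_1^2\le C\ell t_\ell^2$.

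Call a dyadic block $J\subset[1,k]$ maximal if its parent $\hat J$ is not contained in $[1,k]$. There is at most one maximal block of each length. Telescoping the terms $G_{c(J)}V_J$ from the singletons upwards gives
$$W_k=\sum_{J\subset[1,k]}G_{c(J)}D_J+\sum_{J:\ \hat J\subset[1,k]}(G_{c(J)}-G_{c(\hat J)})V_J+\sum_{J\text{ maximal}}G_{c(J)}V_J . \tag{6}$$

We bound the contribution of the blocks of length $\ell$ to each sum, in expectation and after maximizing over $k\le n$. In each case we use (5) and the Cauchy–Schwarz inequality.

For the first sum, (F3) with $p$ large gives the bound
$$CK^{\epsilon/2}\,\mathbb E\Big[G_n^*\Big(\sum_J\|D_J\|_1^2\Big)^{1/2}\Big]\le CK^{\epsilon/2}\,b\,n\,t_\ell .$$
For the second sum, $|G_{c(J)}-G_{c(\hat J)}|\le\Delta_J$ gives the bound
$$\sum_J\mathbb E\big[\Delta_J\|V_J\|_1\big]\le C\,\frac n\ell\cdot b\sqrt\ell\cdot\sqrt\ell\,t_\ell=Cbnt_\ell .$$
For the third sum, the bound is
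$$\mathbb E\Big[G_n^*\Big(\sum_J\|V_J\|_1^2\Big)^{1/2}\Big]\le Cbnt_\ell .$$
Summing over $\ell\le n$ and using (4) completes the proof. ∎

**Proposition 3.4.** *If $K=1$ in Proposition 3.3, then for all $x\ge1$,*
$$\mathbb P\Big(\sup_n\frac{|W_n|}{nLLn}>Cx^2N^{\epsilon}\Lambda\Big)\le\frac Cx .$$

*Proof.* Let $b=CN^\epsilon$, so that (5) holds. We apply (F4) to $G_n$ with $p$ large. By Lemma 3.1 and (1), the term of $\mathsf M$ with index $\ell$ is at most $C\min\{N^{\epsilon/2},\sqrt N\ell^{-\kappa}\}$. Hence $\mathsf M\le Cb$. Outside an event of probability $C/x$, we therefore have
$$G_n^*\le xb\sqrt{nLLn}\quad\text{for all }n.$$

For each $\ell$, the variables $V_J$, $D_J$ and $\Delta_J$ form a stationary sequence in $J$. By the maximal ergodic theorem, outside an event of probability $Cw_\ell^{1/2}/x$, the following two bounds hold for all $n$. The sums run over the blocks of length $\ell$ in $[1,n]$.
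$$\sum_J\Big(\|V_J\|_1^2+\|D_J\|_1^2+\mathbb E(\|D_J\|_1^2\mid\mathcal F_{c(J)})\Big)\le xn\Lambda^2w_\ell^{3/2},$$
$$\sum_J\Delta_J\|V_J\|_1\le xbn\Lambda w_\ell^{1/2}.$$
By (4), all these exceptional events together have probability at most $C/x$. Outside them, the last two sums in (6) are at most $Cx^2b\Lambda nLLn$ for $k\le n$.

Let $M$ be the martingale formed by the blocks of length $\ell$ in the first sum. Outside the exceptional events, its quadratic and predictable variations up to time $n$ add up to at most
$$v=x^3b^2\Lambda^2w_\ell^{3/2}n^2LLn.$$
The process $\exp(\lambda M-\frac{\lambda^2}2([M]+\langle M\rangle))$ is a supermartingale for every real $\lambda$ (Bercu and Touati [1]). So the probability that this bound on the variations holds and that $|M|$ exceeds $y$ by time $n$ is at most $2e^{-y^2/2v}$.

For $y=2x^2b\Lambda w_\ell^{1/2}nLLn$, this probability is at most $2\exp(-2xw_\ell^{-1/2}LLn)$. Its sum over all powers of two $n$ and $\ell$ is at most $C/x$. By (4), the values $y$ add up over $\ell$ to at most $Cx^2b\Lambda nLLn$. ∎

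We turn to the process behind Theorem 3. Fix a large integer $L$ and a power of two $q$ with $L^{2a+1}\le q<2L^{2a+1}$. Put $\theta=1/(\sqrt L\log L)$.

Let $\Omega$ consist of the $q-1$ non-constant Walsh functions on $\{1,\dots,q\}$ and their negatives. We use the inner product $\langle f,g\rangle=q^{-1}\sum_yf(y)g(y)$. The elements of $\Omega$ have values $\pm1$ and mean zero. Two of them are orthogonal unless they agree up to sign.

Let $\omega_i$ be uniform on $\Omega$ and $Z_i$ uniform on $[-1,1]$, all independent. Let $\sigma_i$ be the sign of the entry of largest modulus among $Z_{i-L+1},\dots,Z_i$. Define
$$A_i=\sigma_i\omega_i,\qquad g_t=\theta\sum_{t-2L<i\le t-L}\omega_i .$$
Put $p_t=1+g_t$ if $\max_y|g_t(y)|\le\frac12$, and $p_t=1$ otherwise. Given $\omega$ and $Z$, let the variables $B_t$ be independent, with $B_t=y$ having probability $p_t(y)/q$.

**Lemma 3.5.** *The sequence $(A_t,B_t)$ is stationary, and each of $A_t$ and $B_t$ is uniformly distributed. Its mixing coefficients vanish for $k\ge2L$. For large $L$, they are at most $2L^{-a}$ for all $k\ge1$.*

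*Proof.* The sequence is a block factor of range $2L$ of an independent sequence. Uniformity follows from the symmetry $\omega\mapsto-\omega$. It remains to bound $\alpha(1)$.

Let $E$ be an event of $(A_t,B_t)_{t\ge1}$, and let $\tilde F=\mathbb P(E\mid\omega,Z)$. Fix $i\le0$. We first bound the variance $\operatorname{Var}_i\tilde F$ with respect to $\omega_i$, all other $\omega_j$ and $Z$ being fixed.

At most $L$ of the variables $B_t$ with $t\ge1$ depend on $\omega_i$. For these $t$, put $r_t=1+g_t-\theta\omega_i$, which does not depend on $\omega_i$. By Hoeffding's inequality, we have $|r_t(y)-1|\le\frac14$ for all these $t$ and all $y$, except with probability at most
$$2Lq\,e^{-(\log L)^2/32}\le1/q.$$
Assume that this bound holds. Then $p_t=r_t+\theta\omega_i$ for every value of $\omega_i$.

Let $Q$ be the product of the probability measures $r_t/q$. For some function $0\le f\le1$ that does not depend on $\omega_i$,
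$$\tilde F=Q(f\,\mathcal L_{\omega_i}),\qquad\mathcal L_\omega=\prod_t\Big(1+\theta\,\frac{\omega(y_t)}{r_t(y_t)}\Big).$$
Each $\omega\in\Omega$ has mean zero. The Gram matrix of the functions $\mathcal L_\omega-1$ in $L^2(Q)$ therefore has entries
$$\prod_t\big(1+\theta^2C_t(\omega,\omega')\big)-1,\qquad C_t(\omega,\omega')=\langle\omega,\omega'/r_t\rangle .$$
The Gram matrix of $\Omega$ has norm two, so $0\preceq C_t\preceq3\,\mathrm{Id}$. By Schur's product theorem, an entrywise product of $j$ such matrices lies between $0$ and $3^j\,\mathrm{Id}$. The Gram matrix of the $\mathcal L_\omega-1$ thus has norm at most $(1+3\theta^2)^L-1\le1$. Consequently,
$$\operatorname{Var}_i\tilde F\le\frac1{|\Omega|}\sum_{\omega\in\Omega}\big(Q(f(\mathcal L_\omega-1))\big)^2\le\frac1q .$$
Including the exceptional event, $\mathbb E\operatorname{Var}_i\tilde F\le2/q$.

Now let $F=\mathbb E(\tilde F\mid Z,(\omega_i)_{i\le0})$. This is also the conditional probability of $E$ given $Z$ and $(\omega_i,B_i)_{i\le0}$. It depends on at most $2L$ of the $\omega_i$. The Efron–Stein inequality [15], applied conditionally on $Z$, and Jensen's inequality give
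$$\mathbb E\big(F-\mathbb P(E\mid Z)\big)^2\le4L/q\le4L^{-2a}.$$

The variable $\mathbb P(E\mid Z)$ depends only on $(Z_i)_{i>-L}$. We claim that the past $(A_t,B_t)_{t\le0}$ is independent of these variables. The $B_t$ with $t\le0$ involve only the $\omega_i$ with $i\le-L$. The $A_t$ with $t\le-L$ involve only $\omega_t$ and the $Z_i$ with $i\le-L$. Given all these variables and $Z$, the $A_t$ with $-L<t\le0$ are independent and uniform. This proves the claim.

For any event $E'$ of the past, it follows that
$$|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|=\big|\mathbb E[\mathbb 1_{E'}(F-\mathbb P(E\mid Z))]\big|\le2L^{-a}. \qquad ∎$$

## 4 Proof of Main Results

**Proof of Theorem 1.** For $r\ge0$, partition $[0,1]^d$ into dyadic cubes $Q$ of side $2^{-r}$, with corners $x_Q$. On each product of $m$ cubes, replace $h$ by its Taylor polynomial of degree $\lceil s\rceil-1$ at the corner. Call the result $\Pi_rh$. Then $\|h-\Pi_rh\|_\infty\le C2^{-rs}$.

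Let $\pi_rh$ be a point of a minimal $2^{-rs}$-net of $\mathcal H$ within distance $2^{-rs}$ of $h$. Then, uniformly,
$$h=\sum_{r\ge0}h^{[r]},\qquad h^{[r]}=\Pi_r\pi_rh-\Pi_{r-1}\pi_{r-1}h,$$
where the second term is omitted for $r=0$. We have $\|h^{[r]}\|_\infty\le C2^{-rs}$. As $h$ ranges over $\mathcal H$, there are at most $C2^{Cr}$ different kernels $h^{[r]}$.

Let $\phi$ list the functions $c\,\mathbb 1_Q(x)(2^r(x-x_Q))^\beta$ with multi-indices $|\beta|<s$, where $c$ is chosen so that $\|\phi\|_1\le1$. Its dimension is $N\le C2^{rd}$. All norms on polynomials of bounded degree are equivalent, so
$$h^{[r]}(x_1,\dots,x_m)=\sum_{v_1,\dots,v_m}H(v_1,\dots,v_m)\prod_{i=1}^m\phi_{v_i}(x_i),\qquad|H|\le C2^{-rs}. \tag{7}$$

We have $U_k(h)=P_k^mh+O(1/k)$ uniformly over $\mathcal H$. Expanding $P_k^m$ gives
$$R_k(h)=\sum_{j=2}^m\binom mj\big((P_k-P)^j\otimes P^{m-j}\big)h+O(1/k). \tag{8}$$
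Insert (7) and write $S_k=\xi_1+\dots+\xi_k$. The vectors $(P_k-P)\phi$ and $P\phi$ have $\ell^1$ norm at most two. Hence $h^{[r]}$ contributes to the sum in (8) at most
$$Ck^{-2}\max_{v_3,\dots,v_m}\big|S_k^\top H(\cdot,\cdot,v_3,\dots,v_m)S_k\big|.$$

The diagonal terms of this quadratic form add up to at most $Ck2^{-rs}$. We apply Proposition 3.3 to the off-diagonal terms, with $K\le C2^{Cr}$ matrices. For every $\eta>0$, this gives
$$\mathbb E\sup_{h}\max_{k\le n}k^2|R_k(h)|\le Cn+Cn\sum_{r\ge0}2^{-r(s-\eta)}\min\{\sqrt n,\,2^{rd/(4a+2)}\}.$$

If $s>d/(4a+2)$, the series is bounded for small $\eta$. Otherwise, its terms increase geometrically until $2^{rd}\approx n^{2a+1}$ and decrease geometrically afterwards. The series is then at most $Cn^{1/2-(2a+1)(s-\eta)/d}$. This proves the bounds in expectation.

The almost sure bound follows from Markov's inequality and the Borel–Cantelli lemma along powers of two. Corollary 1 follows by applying (F4) to $h_1$. ∎

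**Proof of Theorem 2.** Use (7) with $\pi_rh=h$. The matrices $H$ are then symmetric. Since $s>d/(4a+2)$, Proposition 3.3 gives a constant $c>0$ with
$$\mathbb E\max_{k\le n}|W_k(h^{[r]})|\le C2^{-cr}n\quad\text{for all }n\text{ and }r. \tag{9}$$

Consider first a kernel $f(x,y)=\phi(x)^\top H\phi(y)$ with $H$ symmetric. Then
$$2W_k(f)=S_k^\top HS_k-\sum_{i\le k}\xi_i^\top H\xi_i .$$
The operator $\mathsf T_f=\sum_{u,v}H_{uv}\Gamma(\phi_u,\cdot)\phi_v$ has finite rank and satisfies the defining relation in the theorem. Put
$$\mu_f=\lim_n\frac{\mathbb EW_n(f)}n=\frac12\big(\operatorname{tr}\mathsf T_f-\mathbb E\,\xi_0^\top H\xi_0\big).$$

Let $B_t$ be a cylindrical Brownian motion on $\mathbb H$. For a symmetric Hilbert–Schmidt operator $\mathsf T$ with eigenpairs $(\lambda_j,e_j)$, put
$$Y_{\mathsf T}(t)=\frac12\sum_j\lambda_j(B_t(e_j)^2-t).$$
This martingale depends linearly on $\mathsf T$, and $\mathbb EY_{\mathsf T}(1)^2=\frac12\|\mathsf T\|_{HS}^2$.

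By (F4) and the ergodic theorem, $W_{\lfloor nt\rfloor}(f)/n$ converges weakly to $\mu_ft+Y_{\mathsf T_f}(t)$. By (F4) and Strassen's LIL in $\mathbb R^N$, almost surely
$$\limsup_{n\to\infty}\frac{W_n(f)}{nLLn}=\sup_{\Gamma(g,g)\le1}\Gamma(\mathsf T_fg,g). \tag{10}$$
This proves the theorem for each of the kernels $h^{[r]}$ and $\Pi_rh$.

For $f=h^{[r]}$, the bound (9) and Fatou's lemma give $\mathbb E|\mu_f+Y_{\mathsf T_f}(1)|\le C2^{-cr}$. The $L^1$ and $L^2$ norms of a Gaussian chaos of order two are equivalent. Hence
$$|\mu_f|+\|\mathsf T_f\|_{HS}\le C2^{-cr}.$$
It follows that $\mu_{\Pi_rh}$ converges to a number $\mu$, and that $\mathsf T_{\Pi_rh}$ converges in Hilbert–Schmidt norm to an operator $\mathsf T$. By (9), $\mu=\lim_n\mathbb EW_n(h)/n$. Since $\Pi_rh\to h$ uniformly, $\mathsf T$ satisfies the defining relation.

By Doob's inequality, the limit processes for $\Pi_rh$ converge uniformly in probability to $\mu t+Y_{\mathsf T}(t)$. Together with (9), this gives the weak convergence, by [2, Theorem 3.2].

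Finally, apply Proposition 3.4 to $h^{[r]}$ with $x=(r+1)^2$. By the Borel–Cantelli lemma, almost surely
$$\sum_{r}\sup_n\frac{|W_n(h^{[r]})|}{nLLn}<\infty .$$
We may therefore let $r\to\infty$ in (10) with $f=\Pi_rh$. This proves the LIL. ∎

**Proof of Theorem 3.** For $k\ge1$, take independent processes $(A^{(k)}_t,B^{(k)}_t)$ from Lemma 3.5, with parameters $L_k$, $q_k$ and $\theta_k$. The $L_k$ will be chosen below. They are multiples of $k$, and $L_{k+1}\ge2L_k$.

*The sequence and the kernel.* Let $\delta_k=c(2^{-k}/q_k)^{1/d}$ with a small constant $c=c(d)$. For large $L_k$, the slab $[2^{-k},2^{1-k}]\times[0,1]^{d-1}$ contains $3q_k$ cubes of side $\delta_k$ with disjoint interiors. Assign one cube to each $\omega\in\Omega_k$ and one to each $y\in\{1,\dots,q_k\}$.

Fix a smooth bump function that is supported inside the unit cube and equals one on the concentric cube of half the side. Let $\psi_{k,\omega}$ and $\psi_{k,y}$ be its rescalings to the assigned cubes. Define
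$$h(z,z')=\sum_k\delta_k^s\sum_{\omega,y}\omega(y)\big(\psi_{k,\omega}(z)\psi_{k,y}(z')+\psi_{k,\omega}(z')\psi_{k,y}(z)\big).$$
The summands have disjoint supports and uniformly bounded $C^s$ norms, so $h\in C^s$.

At each time $t$, choose independently a label $(k,\mathsf A)$ or $(k,\mathsf B)$, each with probability $2^{-k-1}$. According to the label, let $X_t$ be uniform on the inner half-size cube of $A_t^{(k)}$ or of $B_t^{(k)}$. The density of $X_t$ is bounded.

Since $\omega(y)$ has mean zero in each variable, $Ph(z,\cdot)=0$ for all $z$. So $h$ is degenerate. Strong mixing coefficients are subadditive over independent sequences [5, Theorem 5.1]. Hence
$$\alpha(n)\le\sum_{k:\,2L_k>n}2L_k^{-a}\le Cn^{-a}.$$

Let $\mathcal A$ and $\mathcal B$ be the sets of times in $[1,n]$ with labels $(k,\mathsf A)$ and $(k,\mathsf B)$. Then
$$W_n(h)=\sum_k\delta_k^sW_{n,k},\qquad W_{n,k}=\sum_{i\in\mathcal A}\sum_{t\in\mathcal B}A^{(k)}_i(B^{(k)}_t).$$
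Changing the signs of all the variables $Z_i$ changes the sign of $W_n(h)$. Its distribution is therefore symmetric.

*One level.* Fix $k$, drop it from the notation, and let $L\to\infty$ with $n=L+L/k$. By Hoeffding's inequality and $q\ge L^3$, the following two properties hold with probability tending to one:

- $p_t=1+g_t$ for all $t\in[1,n]$;
- the $\omega_i$ with $|i|\le2L$ are pairwise orthogonal.

On this event, condition on $\omega$, $Z$ and the labels. The conditional mean of $W_{n,k}$ is
$$\sum_{i\in\mathcal A}\sum_{t\in\mathcal B}\sigma_i\langle\omega_i,g_t\rangle=\theta\sum_{i\in\mathcal A}\sigma_i\,\#\{t\in\mathcal B:\ t\ge i+L\}.$$
Its conditional variance is at most $\frac32|\mathcal A||\mathcal B|\le6L^2$.

Only the indices $i\le L/k$ contribute to the mean. The corresponding $\sigma_i$ are all equal if the $Z_j$ of largest modulus in the union of their windows lies in the intersection of these windows. This has probability at least $1-2/k$. By the law of large numbers, the number of contributing pairs $(i,t)$ is at least $c_kL^2$ with probability tending to one, for some $c_k>0$.

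By Chebyshev's inequality,
$$\liminf_{L\to\infty}\mathbb P\big(|W_{n,k}|\ge\tfrac12c_k\theta L^2\big)\ge1-2/k .$$
Moreover, $\delta_k^s\theta L^2\ge c'_kn^{2-\gamma}/\log n$ for some $c'_k>0$, and $2-\gamma>1$.

*Choice of the $L_k$.* Put $n_k=L_k+L_k/k$. Once $L_1,\dots,L_{k-1}$ are fixed, Proposition 3.3 gives $\sum_{j<k}\mathbb E|W_{n,j}|\le C_kn$ for all $n$. So for all sufficiently large $L_k$, with probability at least $1-3/k$,
$$\Big|\sum_{j\le k}\delta_j^sW_{n_k,j}\Big|\ge n_k^{2-\gamma}(\log n_k)^{-2}+1 .$$
We also take $L_k$ so large that $\delta_k^sn_{k-1}^2\le2^{-k}$. Then the levels $j>k$ contribute at most one to $W_{n_k}(h)$. Since $|R_n|\ge|W_n|/n^2$, the theorem follows. ∎

**Proof of Theorem 4.** We first construct brackets of step kernels. For $0<\delta<1$, choose at most $C/\delta$ points $-\infty=\tau_0<\tau_1<\dots<\tau_M=\infty$ with $U(\tau_j)-U(\tau_{j-1})\le\delta$. We use the conventions $h(\cdot,-\infty)=0$ and $h(\cdot,\infty)=1$.

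Cover a ball of probability at least $1-\delta$ by cubes of side $\delta^{1/\beta}$, and take the rest of $\mathbb R^d$ as one further cell. By the moment assumption, $C\delta^{-D}$ cells suffice for some $D\ge1$. On each product of cells, let $\underline h_j$ be the infimum of $h(\cdot,\tau_{j-1})$ and let $\overline h_j$ be the supremum of $h(\cdot,\tau_j)$. By Assumption 3,
$$\underline h_j\le h(\cdot,t)\le\overline h_j\quad\text{for }\tau_{j-1}\le t\le\tau_j,\qquad P^m(\overline h_j-\underline h_j)\le C\delta.$$

Let $\nu$ be a power of two, and let $\nu/2<n\le\nu$. Let $\mathcal E$ be the set of endpoints of the fine brackets, with $\delta=1/\nu$, and of the coarse brackets, with $\delta=\nu^{-1/(8D)}$.

Let $g$ be a difference of two elements of $\mathcal E$. Denote by $g^{(i)}$ and $w^{(i)}$ the functions obtained from $g$ and $|g|$ by integrating the last $m-i$ arguments with respect to $P$. Let $\mathcal G$ consist of all the functions $g^{(i)}(y,\cdot)$ and $w^{(i)}(y,\cdot)$ with $1\le i\le m$, together with the indicators of the coarse cells. It has at most $C\nu^C$ elements.

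Sort $\mathcal G$ into $O(\log\nu)$ groups by the dyadic size of $P|f|+1/\nu$. Apply Lemma 3.1 to each group, followed by Chebyshev's inequality and the Borel–Cantelli lemma. For any $\epsilon\in(0,\frac12)$, almost surely for all large $n$, we get
$$|(P_n-P)f|\le\eta_n(P|f|+1/n)^\kappa\quad\text{for all }f\in\mathcal G,\qquad\text{where }\eta_n=n^{-1/2+\epsilon}. \tag{11}$$

Put $z_i=P_n^iw^{(i)}+1/n\le2$. Apply (11) to $g^{(i)}(y,\cdot)$ and $w^{(i)}(y,\cdot)$, integrate over $y$ with respect to $P_n^{i-1}$, and use Jensen's inequality. This gives
$$|P_n^ig^{(i)}-P_n^{i-1}g^{(i-1)}|\le\eta_nz_{i-1}^\kappa,\qquad z_i\le z_{i-1}+\eta_nz_{i-1}^\kappa\le Cz_{i-1}^\kappa .$$
Summing over $i$, we obtain
$$|(P_n^m-P^m)g|+|(P_n-P)g^{(1)}|\le C\eta_n\,(P^m|g|+1/n)^{\kappa^m}. \tag{12}$$
Each $h(\cdot,t)$ lies in a fine bracket of width $C/n$. So (12) extends to all differences $g$ of elements of $\mathcal E\cup\{h(\cdot,t):t\in\mathbb R\}$.

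Let $\underline h$ be the lower endpoint of a coarse bracket containing $h(\cdot,t)$. There are at most $Cn^{1/8}$ coarse cells, so (8) and (11) give
$$|R_n(\underline h)|\le C(n^{1/8}\eta_n)^2+C/n.$$
By (12),
$$|R_n(h(\cdot,t))-R_n(\underline h)|\le C\eta_nn^{-\kappa^m/(8D)}+C/n .$$
For small $\epsilon$, this proves the first assertion.

Since $0\in\mathcal E$, the bound (12) also gives $\sup_t|U_n(t)-U(t)|\le C\eta_n$. Now let Assumption 4 hold, and let $p\in I$ and $|t-t_p|\le C\eta_n$. Apply (12) to $g=h(\cdot,t)-h(\cdot,t_p)$, for which $P^m|g|\le C\eta_n$, and use the Hölder continuity of $u$. For small $\epsilon$ and some $c>0$, uniformly in $p$ and $t$,
$$U_n(t)=U_n(t_p)+u(t_p)(t-t_p)+O(n^{-1/2-c}).$$

Put $t^*=t_p+(p-U_n(t_p))/u(t_p)$. For a large constant $C'$ and all large $n$, it follows that
$$U_n(t^*-C'n^{-1/2-c})<p<U_n(t^*+C'n^{-1/2-c}).$$
Since $U_n$ is non-decreasing, $|U_n^{-1}(p)-t^*|\le C'n^{-1/2-c}$. This is the second assertion.

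Corollary 2 follows from the two assertions, because $T$ is a bounded linear functional and (F4) applies to the bounded function $\varphi$. ∎
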